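\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\clsp}{\operatorname{\overline{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The graded Brown--Green--Rieffel theorems]
{A short proof of the graded Brown--Green--Rieffel theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the two stabilization theorems of Quigg, Ruiz and
Sims for graded $C^*$-algebras. The stable isomorphism is conjugation by the
sign of an explicit self-adjoint matrix over the linking algebra. The proof
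uses no ungraded stabilization theorem and no conditional expectations, and it
extends the second theorem from unital to $\sigma$-unital algebras. A variant
of the construction preserves Cartan subalgebras with totally disconnected
spectra.
\end{abstract}

\maketitle

\section{Introduction}

We consider $C^*$-algebras $A$ and $B$ graded by a discrete group $\Gamma$, and
ask when their stabilizations are graded isomorphic. Quigg, Ruiz and Sims
\cite{QRS} give two answers for topological gradings, both modelled on the
Brown--Green--Rieffel theorem \cite{BGR}. For $\sigma$-unital algebras,
isomorphism of the ``univalent'' stabilizations amounts to homogeneous graded
Morita equivalence \cite[Theorem~2.10]{QRS}. For unital algebras and countable
$\Gamma$, isomorphism after an additional ``bivalent'' stabilization amounts to
graded Morita equivalence \cite[Corollary~2.14]{QRS}. Related equivalences are
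studied for rings in \cite{ART} and for Fell bundles in \cite{ABF,AF}.

The proofs in \cite{QRS} construct conditional expectations, establish fullness
in a unit fibre, and then invoke Brown's theorem \cite[Lemma~2.5]{Brown}. The
usual proofs of that theorem have two stages of their own. One first writes the
identity as a strictly convergent sum of inner products, which yields an
isometry. One then passes from isometries to an isomorphism by a back-and-forth
argument \cite{Brown}, by Kasparov's stabilization theorem (\cite{MP},
\cite[Chapter~7]{Lance}), or by an Eilenberg swindle \cite[Section~8.2]{BLM}.

We replace all of these steps with one formula. In the stabilized linking
algebra we take
\[
 h=\sum_{n=1}^\infty\frac1{n!}
 \big(s_n\otimes\ee_{i_n,j_n}+s_n^*\otimes\ee_{j_n,i_n}\big),
\]
where the $s_n$ are homogeneous elements of the two off-diagonal corners. A
one-line estimate shows that $h$ has dense range. The sign of $h$ is therefore
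a unitary, and it exchanges the two diagonal corners. The grading enters only
through the choice of the indices $j_n$, so both theorems are proved at once.
For trivial $\Gamma$ we obtain the Brown--Green--Rieffel theorem itself. Beyond
elementary $C^*$-algebra theory, we need only the existence of the linking
algebra.

The closest earlier argument is the proof of Kasparov's theorem by Mingo and
Phillips \cite{MP}. From it we borrow the idea of repeating generators
infinitely often with rapidly decreasing weights and then taking a polar
decomposition. The use of matrix units to cancel degrees appears in the proof
of \cite[Theorem~2.13]{QRS}. What we add is the symmetric matrix $h$, whose
polar part is already the stable isomorphism.

The two theorems are proved in Section~\ref{sec:graded}. In
Section~\ref{sec:cartan} we adapt the construction to Cartan subalgebras.

\section{Graded \texorpdfstring{$C^*$}{C*}-algebras and their stabilizations}
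\label{sec:graded}

Throughout, $\Gamma$ is a discrete group with identity $e$, and $\Kk$ is the
algebra of compact operators on $\ell^2(\NN)$, where $\NN=\{1,2,\dots\}$. Its
matrix units are $\ee_{i,j}$. Square brackets denote closed linear spans. We
begin with the terminology of \cite{QRS}.

\begin{dfn}
A \emph{grading} of a $C^*$-algebra $A$ is a family $(A_g)_{g\in\Gamma}$ of
closed subspaces with dense span such that $A_gA_k\subseteq A_{gk}$ and
$A_g^*=A_{g^{-1}}$. It is \emph{topological} if some conditional expectation
$A\to A_e$ kills every $A_g$ with $g\ne e$. A $*$-isomorphism $A\to B$ is
\emph{graded} if it maps each $A_g$ onto $B_g$.
\end{dfn}

\begin{dfn}\label{dfn:bimodule}
For graded $A$ and $B$, an $A$--$B$-imprimitivity bimodule $X$ is \emph{graded}
if it comes with closed subspaces $(X_g)_{g\in\Gamma}$ with dense span such
that
\[
 A_gX_k,\ X_gB_k\subseteq X_{gk},\qquad
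 {}_A\langle X_g,X_k\rangle\subseteq A_{gk^{-1}},\qquad
 \langle X_g,X_k\rangle_B\subseteq B_{g^{-1}k}.
\]
When such an $X$ exists, $A$ and $B$ are \emph{graded Morita equivalent}. They
are \emph{homogeneously graded Morita equivalent} when $X$ can be chosen so
that $X_e$ is an $A_e$--$B_e$-imprimitivity bimodule.
\end{dfn}

The \emph{linking algebra} of $X$ \cite[Theorem~1.1]{BGR} is a $C^*$-algebra
$L$ with complementary projections $p,q\in\Mm(L)$ such that $pLp=A$, $pLq=X$
and $qLq=B$. The module actions are given by multiplication in $L$, and the
inner products are $xy^*$ and $x^*y$. The conditions of
Definition~\ref{dfn:bimodule} say that $L$ is graded by
\[
 L_g=\begin{pmatrix}A_g&X_g\\(X_{g^{-1}})^*&B_g\end{pmatrix}.
\]

The next definition lets us handle the two stabilizations together.

\begin{dfn}
Let $H$ be a countable subgroup of $\Gamma$. Fix a map $d\colon\NN\to H$ that
takes every value infinitely often and has $d(1)=e$. For a graded $C^*$-algebra
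$A$, let $A\otimes\Kk^H$ denote $A\otimes\Kk$ with the grading
\[
 (A\otimes\Kk^H)_g=\clsp\{a\otimes\ee_{i,j}:
 i,j\in\NN,\ a\in A_{d(i)gd(j)^{-1}}\}.
\]
We also write $A_H=\clsp\bigcup_{g\in H}A_g$, and likewise $X_H$ for a graded
bimodule.
\end{dfn}

The grading axioms follow at once from the relations between matrix units. For
$H=\{e\}$ we get the \emph{univalent} grading $(A_g\otimes\Kk)_g$, denoted
$A\otimes\Kk^{\mathrm{uni}}$. For $H=\Gamma$, a bijection
$\NN\to\Gamma\times\NN$ with first coordinate $d$ identifies $A\otimes\Kk^H$
with $A\otimes\Kk(\ell^2(\Gamma))^{\mathrm{biv}}\otimes\Kk^{\mathrm{uni}}$.
Here the \emph{bivalent} grading of $A\otimes\Kk(\ell^2(\Gamma))$ is the one
that places $A_g\otimes\ee_{k,l}$ in degree $k^{-1}gl$.

Our first lemma produces an element with dense range.

\begin{lem}\label{lem:dense}
Let $L$ be a $C^*$-algebra and let $S\subseteq L$ be a countable set of
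contractions with $[SL]=L$. Let $(s_n,i_n)_{n\in\NN}$ be a sequence in
$S\times\NN$ that takes every value infinitely often, and let $j_1<j_2<\cdots$
be integers with $j_n>i_n$. Put
\[
 w_n=s_n\otimes\ee_{i_n,j_n}\quad\text{and}\quad
 h=\sum_{n=1}^\infty\frac{w_n+w_n^*}{n!}.
\]
Then $h(L\otimes\Kk)$ is dense in $L\otimes\Kk$.
\end{lem}

\begin{proof}
Fix $s\in S$, $c\in L$ and $i,k\in\NN$. Take any $n$ with $(s_n,i_n)=(s,i)$,
and let $z=c\otimes\ee_{j_n,k}$. Then $w_nz=sc\otimes\ee_{i,k}$, and $w_mz=0$
for $m\ne n$. Also $w_m^*z=0$ for $m\le n$, because $i_m<j_m\le j_n$. Hence
\[
 \|n!\,hz-sc\otimes\ee_{i,k}\|
 \le\|c\|\sum_{m>n}\frac{n!}{m!}
 \le\|c\|\sum_{r\ge1}\frac1{(n+1)^r}=\frac{\|c\|}{n}.
\]
As $n$ can be arbitrarily large, $sc\otimes\ee_{i,k}$ lies in the closure of
$h(L\otimes\Kk)$. These elements have dense span.
\end{proof}

The second lemma is the usual polar decomposition, with the degrees recorded.

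\begin{lem}\label{lem:sign}
Let $C$ be a graded $C^*$-algebra and let $p,q\in\Mm(C)$ be projections with
$p+q=1$. Suppose that $h=h^*\in C_e$, that $hp=qh$, and that $hC$ is dense in
$C$. Then there is a self-adjoint unitary $u\in\Mm(C)$ such that $upu=q$ and
$uC_gu=C_g$ for all $g\in\Gamma$.
\end{lem}

\begin{proof}
The elements $u_n=h(|h|+\frac1n)^{-1}$ are self-adjoint contractions in the
$C^*$-algebra $C_e$. By functional calculus, $u_nh\to|h|$ and $u_n|h|\to h$ in
norm. Since $hC$ is dense, $u_nc$ converges for every $c\in C$, and by taking
adjoints so does $cu_n$. Thus $u_n$ converges strictly to a self-adjoint
$u\in\Mm(C)$. We have $u^2h=u|h|=h$, so $u^2=1$.

From $hp=qh$ and its adjoint we see that $p$ commutes with $h^2$, and so with
$|h|$. Hence $u_np=qu_n$, and $up=qu$ in the limit. Finally, if $c\in C_g$ then
$ucu=\lim_nu_ncu_n\in C_g$. So $uC_gu\subseteq C_g$, and equality holds because
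$u^2=1$.
\end{proof}

We can now prove the stabilization theorem. The gradings need not be
topological.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be $\sigma$-unital $\Gamma$-graded $C^*$-algebras, and let $H$
be a countable subgroup of $\Gamma$. The following are equivalent:
\begin{enumerate}
\item there is a graded $A$--$B$-imprimitivity bimodule $X$ such that $X_H$ is
an $A_H$--$B_H$-imprimitivity bimodule;
\item $A\otimes\Kk^H$ and $B\otimes\Kk^H$ are graded isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2). Let $L$ be the linking algebra of $X$. A closed right ideal
that contains $cc^*$ also contains $c=\lim_ncc^*(cc^*+\frac1n)^{-1}c$. Applying
this to the homogeneous elements of the four corners, we see that the only
closed right ideal of $L$ containing $A_e\oplus B_e$ is $L$.

Let $T$ be the set of contractions in $\bigcup_{g\in H}(X_g\cup X_g^*)$. The
closed right ideal $[TL]$ contains $[X_HX_H^*]=A_H$ and $[X_H^*X_H]=B_H$, so it
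is $L$. By $\sigma$-unitality there are $a\in A$ and $b\in B$ with $[aA]=A$ and
$[bB]=B$. Each is the limit of a sequence of finite sums from $TL$, so
$a,b\in[SL]$ for some nonempty countable $S\subseteq T$. Then $[SL]$ contains
$A\oplus B$, so $[SL]=L$.

List the elements of $S\times\NN$ as $(s_n,i_n)$, each infinitely often, and
pick $g_n\in H$ with $s_n\in L_{g_n}$. Since $d$ takes every value infinitely
often, we can choose $j_1<j_2<\cdots$ with
\[
 j_n>i_n\quad\text{and}\quad d(j_n)=g_n^{-1}d(i_n).
\]
Then each $w_n=s_n\otimes\ee_{i_n,j_n}$ has degree $e$ in $C=L\otimes\Kk^H$.
So the element $h$ of Lemma~\ref{lem:dense} lies in $C_e$, and $hC$ is dense.
Write $p,q$ also for $p\otimes1,q\otimes1\in\Mm(C)$. The $s_n$ are
off-diagonal, so $hp=qh$. Conjugation by the unitary of Lemma~\ref{lem:sign}
is an isomorphism of $pCp=A\otimes\Kk$ onto $qCq=B\otimes\Kk$. It carries
$pC_gp=(A\otimes\Kk^H)_g$ onto $qC_gq=(B\otimes\Kk^H)_g$.

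(2)$\implies$(1). This is the standard corner argument, as in \cite{QRS}. Use
the isomorphism to identify $A\otimes\Kk^H$ and $B\otimes\Kk^H$ with a single
graded algebra $C$. Let $P=1_{\Mm(A)}\otimes\ee_{1,1}$ and
$Q=1_{\Mm(B)}\otimes\ee_{1,1}$. These projections are full, meaning that
$[CPC]=[CQC]=C$, and multiplication by either of them, on either side,
preserves each $C_g$. Since $d(1)=e$, we have $PCP\cong A$ and $QCQ\cong B$ as
graded algebras. So $X=PCQ$, with $X_g=PC_gQ$, is a graded
$A$--$B$-imprimitivity bimodule. As $d$ takes values in $H$, we have
$C_H=A_H\otimes\Kk=B_H\otimes\Kk$. Thus $P$ and $Q$ are also full for $C_H$,
and $X_H=PC_HQ$ is an $A_H$--$B_H$-imprimitivity bimodule.
\end{proof}

The two theorems of Quigg, Ruiz and Sims are the extreme cases.

\begin{cor}[cf.\ {\cite[Theorem~2.10 and Corollary~2.14]{QRS}}]
Let $A$ and $B$ be $\sigma$-unital $\Gamma$-graded $C^*$-algebras.
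\begin{enumerate}
\item There is a graded isomorphism
$A\otimes\Kk^{\mathrm{uni}}\cong B\otimes\Kk^{\mathrm{uni}}$ exactly when $A$
and $B$ are homogeneously graded Morita equivalent.
\item For countable $\Gamma$, there is a graded isomorphism
\[
 A\otimes\Kk(\ell^2(\Gamma))^{\mathrm{biv}}\otimes\Kk^{\mathrm{uni}}\cong
 B\otimes\Kk(\ell^2(\Gamma))^{\mathrm{biv}}\otimes\Kk^{\mathrm{uni}}
\]
exactly when $A$ and $B$ are graded Morita equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $H=\{e\}$ and with $H=\Gamma$.
\end{proof}

\begin{rmk}
Part~(2) is proved in \cite{QRS} for unital algebras, and the last tensor
factor is written there as $\Kk(\ell^2(\Gamma))^{\mathrm{uni}}$. For infinite
$\Gamma$ this is our $\Kk^{\mathrm{uni}}$. For finite $\Gamma$ that factor must
still be taken infinite-dimensional, as the example $\Gamma=\{e\}$,
$A=\mathbb C$, $B=M_2(\mathbb C)$ shows.
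\end{rmk}

\section{Preserving Cartan subalgebras}\label{sec:cartan}

In this section we obtain the diagonal-preserving theorem
\cite[Theorem~3.3]{QRS}, which is deduced there from work of Matsumoto
\cite{Mat}. A groupoid analogue of the ungraded case is in \cite{CRS}. We keep
the elements $w_n$ of the previous section. Instead of weighting them, we cut
them down until they are orthogonal, in the spirit of the back-and-forth
arguments of \cite{Brown,CRS}. Write $\Cc$ for the diagonal subalgebra
of~$\Kk$.

\begin{dfn}
A \emph{graded regular pair} $(A,D)$ consists of a graded $C^*$-algebra $A$ and
an abelian $C^*$-subalgebra $D\subseteq A_e$ containing an approximate identity
for $A$, such that each $A_g$ is densely spanned by normalizers of $D$. Here
$y$ is a \emph{normalizer} if $yDy^*\cup y^*Dy\subseteq D$.
\end{dfn}

The approximate identity ensures that $y^*y,yy^*\in D$ for every
normalizer~$y$.

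\begin{rmk}
The inclusion $D\subseteq A_e$ is implicit in \cite[Theorem~3.3]{QRS}, whose
proof uses it. That theorem assumes that the grading is topological, with
expectation $E$, say, and that the homogeneous normalizers densely span $A$.
This implies our spanning condition. Indeed, a finite sum $a=\sum_ga_g$ with
$a_g\in A_g$ satisfies $a_g^*a_g\le E(a^*a)$, so $\|a_g\|\le\|a\|$. When an
element of $A_g$ is approximated by a sum of homogeneous normalizers, we may
therefore discard the terms of other degrees.
\end{rmk}

\begin{thm}
Let $(A,D_A)$ and $(B,D_B)$ be graded regular pairs such that $A$ and $B$ are
$\sigma$-unital and $D_A$ and $D_B$ have totally disconnected spectra. Let $H$
be a countable subgroup of $\Gamma$. The following are equivalent:
\begin{enumerate}
\item there is a bimodule $X$ as in Theorem~\ref{thm:main}(1) such that each
$X_g$ is densely spanned by elements $x$ with $xD_Bx^*\subseteq D_A$ and
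$x^*D_Ax\subseteq D_B$;
\item some graded isomorphism $A\otimes\Kk^H\to B\otimes\Kk^H$ carries
$D_A\otimes\Cc$ onto $D_B\otimes\Cc$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of the proof of Theorem~\ref{thm:main}.

(1)$\implies$(2). Put $D=D_A\oplus D_B\subseteq L_e$. Let $y\in T$ normalize
$D$, and let $\varepsilon>0$. The spectrum of $D$ has a basis of compact open
sets, so it has a compact open subset $U$ with
$\{|y|\ge\varepsilon\}\subseteq U\subseteq\{|y|>0\}$. Then
$s=y\,(1_U|y|^{-1})\in T$ is a partial isometry that normalizes $D$, and
$\|y-s|y|\|\le\varepsilon$. By~(1), such elements $y$ densely span $[T]$. So
the normalizing partial isometries in $T$ generate $L$ as a closed right ideal,
and we may choose $S$ from among them. The $w_n$ are then partial isometries
that normalize $D\otimes\Cc$.

Set $r_0=0$ and $j_0=0$, and define
\[
 v_n=(1-r_{n-1})w_n,\qquad r_n=r_{n-1}+v_nv_n^*+v_n^*v_n.
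\]
We claim that $r_n$ is a projection in $\sum_{k\le j_n}D\otimes\ee_{k,k}$.
Assume this for $n-1$. Then $r_{n-1}$ commutes with $w_nw_n^*$. So $v_n$ is a
partial isometry in $(X\cup X^*)\otimes\ee_{i_n,j_n}$ that has degree $e$ and
normalizes $D\otimes\Cc$. Its range projection lies in
$D\otimes\ee_{i_n,i_n}$ and is orthogonal to $r_{n-1}$. Its source projection
lies in $D\otimes\ee_{j_n,j_n}$ and is orthogonal to both, because
$j_n>\max(i_n,j_{n-1})$. This proves the claim, and shows that all the
projections $v_nv_n^*$ and $v_n^*v_n$ are mutually orthogonal.

We have $r_nw_n=r_n(r_{n-1}w_n+v_n)=w_n$. The $w_n$ generate $C$ as a closed
right ideal, since $w_n(c\otimes\ee_{j_n,k})=s_nc\otimes\ee_{i_n,k}$. So the
increasing sequence $r_n$ converges strictly to $1$. The self-adjoint elements
$u_n=\sum_{m\le n}(v_m+v_m^*)\in C_e$ satisfy
\[
 u_np=qu_n,\qquad u_n^2=r_n,\qquad (u_n-u_m)^2=r_n-r_m\quad(m<n).
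\]
They therefore converge strictly to a self-adjoint unitary $u$ with $upu=q$ and
$uC_gu=C_g$ for all $g$. Each $f\in D\otimes\Cc$ commutes with the orthogonal
projections above, so the cross terms in $ufu$ vanish and
\[
 ufu=\sum_n(v_nfv_n^*+v_n^*fv_n)\in D\otimes\Cc.
\]
As $u^2=1$, conjugation by $u$ maps $D\otimes\Cc$ onto itself. Its restriction
to $pCp$ is the required isomorphism.

(2)$\implies$(1). Take $X=PCQ$ as before, and write
$D'=D_A\otimes\Cc=D_B\otimes\Cc$. Each $C_g$ is densely spanned by elements
$c=y\otimes\ee_{i,j}$ with $y$ a normalizer of $D_A$, and these normalize $D'$.
The elements $x=PcQ$ densely span $X_g$. Since $P$ and $Q$ multiply $D'$ into
itself, we have $xD'x^*\subseteq PD'P=D_A\otimes\ee_{1,1}$ and
$x^*D'x\subseteq QD'Q=D_B\otimes\ee_{1,1}$.
\end{proof}

\end{document}
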